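# Longitudinal Magnetoconductivity $\sigma_{zz}$ of Quasi-Two-Dimensional Metals with Finite-Range Disorder, to All Orders in the Interlayer Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the interlayer conductivity $\sigma_{zz}$ of a layered metal in a perpendicular magnetic field $H$, with point-like and smooth in-plane disorder and a reservoir of states. In the limit of high Landau levels we reduce the Kubo formula exactly to that of a chain of cyclotron orbits with one self-consistent complex energy. The reduction holds for any hopping integral $t$, cyclotron frequency and scattering rates, and includes crossed impurity lines and vertex corrections. In the two-dimensional limit we obtain an explicit formula for any ratio $t/\Gamma$, where $\Gamma$ is the damping by the point-like disorder and the reservoir. The resistivity maxima are thermally activated. For $t\gg\Gamma$ the resistivity grows as $\sqrt H$ before oscillations appear, and its minima rise to about $t/\pi\Gamma$ times the Drude value. For arbitrary $t$ and any nonzero field, we prove that $\sigma_{zz}$ is bounded above and below by multiples of the point-like plus reservoir scattering rate when that rate is small.

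## I. Introduction

Layered conductors, from organic salts to semiconductor superlattices, are often studied through the interlayer resistivity $\rho_{zz}=\sigma_{zz}^{-1}$ in a field normal to the layers. Without disorder their spectrum is

$$\epsilon_n(p_z)=E_n-2t\cos p_zs,\qquad E_n=(n+1/2)\,\omega_c, \tag{1}$$

where $s$ is the layer spacing and $\omega_c=eH/m^*$. We set $\hbar=k_B=c=1$, neglect spin splitting and write $\tau_c=2\pi/\omega_c$. Experiments on a strongly anisotropic organic metal [2] found that the Shubnikov-de Haas maxima of $\rho_{zz}$ are thermally activated and that the minima rise with the field.

Champel and Mineev [1] explained the first feature by a pseudo-gap in the zero-temperature conductivity. They treated point-like impurities and a reservoir in the self-consistent Born approximation. Their theory did not give rising minima, and they proposed finite-range scattering as a possible missing ingredient.

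Later work has followed two routes. The first keeps point-like impurities and non-crossing diagrams [3–5]. It yields a background magnetoresistance proportional to $H$ or $\sqrt H$ for separated Landau levels, while the conductivity at the center of a level stays of the order of the Drude value [5]. The second allows other line shapes, such as the Gaussian produced by smooth disorder [7], but stops at order $t^2$ [4,6]. We know of no calculation that treats both finite-range disorder and the hopping nonperturbatively.

In this paper we give such a calculation for high Landau levels. It turns out that the expansion in $t$ is controlled by only a part of the scattering rate, so it can fail even when $t$ is much smaller than the level width. Section II gives the general formula, and Section III evaluates it in the two-dimensional limit. Section IV treats arbitrary hopping. The relation to earlier work and the limits of validity are discussed in Section V. The longer proofs are in the Appendix.

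## II. The longitudinal conductivity $\sigma_{zz}$

The Hamiltonian $\mathcal H$ consists of the spectrum (1) and a Gaussian potential $V_j(\mathbf r)$ in each layer $j$. These potentials are independent, with zero mean and power spectrum

$$W(q)=\frac{2\Gamma_p}{m^*}+2\pi\gamma\, v_F\,\xi\, w(q\xi). \tag{2}$$

The first term is point-like, and the second is smooth with range $\xi$. The function $w\ge0$ is bounded, is supported in $[0,1]$ and has unit integral. With this normalization, $\Gamma_p$ and $\gamma$ are the zero-field Born dampings of the two components.

As in Ref. [1], the reservoir adds a constant damping $\Gamma_R>0$ and carries no interlayer current. We put $\Gamma_0=\gamma+\Gamma_p+\Gamma_R$. The Drude conductivity is $\sigma_0=1/\rho_0=e^2g_0st^2/\Gamma_0$, with $g_0=m^*/\pi$.

The Kubo formula reads $\sigma_{zz}=\int d\varepsilon\,[-n_F'(\varepsilon-\mu)]\,\sigma(\varepsilon)$, where

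$$\sigma(\varepsilon)=\frac{\pi e^2g_0\omega_c}{s}\sum_n\Big\langle\langle n,0|v_zAv_zA|n,0\rangle\Big\rangle,\qquad A=\frac{\Gamma_R/\pi}{(\varepsilon-\mathcal H)^2+\Gamma_R^2}. \tag{3}$$

Here $|n,0\rangle$ is any normalized state of Landau level $n$ in layer 0. The outer brackets average the whole product over disorder, so no vertex correction is dropped.

A point-like potential requires an ultraviolet cutoff. Let $N$ be the integer part of $\mu/\omega_c$. We multiply the matrix elements of $V_j$ between levels $n$ and $n'$ by $f_{n-n'}^{1/2}$, where $f_k=\max(0,1-|k|/M)$, and we omit those with $\min(n,n')<N/2$. With $l_H$ the magnetic length and $R_c=l_H\sqrt{2N}=v_F/\omega_c$, we take the limit

$$N\to\infty,\qquad l_H/\xi\to0,\qquad \xi/R_c\to0, \tag{4}$$

and then $M\to\infty$. The quantities $t,\omega_c,\gamma,\Gamma_p,\Gamma_R$ and $\varepsilon-N\omega_c$ are fixed and otherwise arbitrary. All results below refer to this limit, with energies counted from $N\omega_c$.

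The answer involves a stack of rings, one per layer, parametrized by the angle $\varphi$ on the cyclotron orbit:

$$K=\sum_jD_j|j\rangle\langle j|-t\sum_j\big(|j\rangle\langle j+1|+\text{h.c.}\big),\qquad D_j=\omega_c\big(-i\partial_\varphi+\tfrac12\big)+u_j(\varphi). \tag{5}$$

The $u_j$ are independent real white noises whose Fourier coefficients have variance

$$\Delta^2=\gamma\omega_c/\pi .$$

We write $u_j=\bar u_j+\omega_c\theta_j'(\varphi)$. The mean $\bar u_j$ has the centered Gaussian density $p(u)$ of variance $\Delta^2$, and $\theta_j$ is an independent Brownian bridge. The operator $D_j$ is defined by its eigenvalues and eigenfunctions,

$$E_n+\bar u_j,\qquad \chi_{jn}=(2\pi)^{-1/2}e^{in\varphi-i\theta_j(\varphi)},\qquad n\in\mathbb Z. \tag{6}$$

Let $G(i,j)$ be the block of $G=(\zeta-K)^{-1}$ between layers $i$ and $j$, and let $\|\cdot\|_2$ be the Hilbert-Schmidt norm. We prove in Appendices A–C that Eq. (3) converges to

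$$\boxed{\;\frac{\sigma(\varepsilon)}{\sigma_0}=\frac{\Gamma_0\omega_c\Gamma^2}{\pi t^2}\sum_{x\in\mathbb Z}x^2\big\langle\|G(x,0)\|_2^2\big\rangle,\qquad\Gamma=\operatorname{Im}\zeta,\;} \tag{7}$$

where $\zeta$ is the unique solution in the upper half-plane of

$$\zeta=\varepsilon+i\Gamma_R-\Sigma,\qquad \Sigma=\frac{\Gamma_p\omega_c}{\pi}\sum_n\big\langle G(0,0)_{nn}\big\rangle. \tag{8}$$

The last sum is taken with the weights $f_n$, $M\to\infty$. Its imaginary part gives

$$\Gamma=\Gamma_R+\Gamma_p\,\nu,\qquad \nu=\frac{\omega_c\Gamma}{\pi}\sum_x\big\langle\|G(x,0)\|_2^2\big\rangle, \tag{9}$$

where $\nu(\varepsilon)$ is the density of states in units of its zero-field value.

The two kinds of disorder enter differently. The smooth potential barely moves the guiding center, so the electron meets the same potential on every revolution. A point-like impurity moves the guiding center by about $R_c\gg\xi$ and erases this memory. For this reason $\gamma$ does not appear as a term in the damping $\Gamma$.

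For $\gamma=0$, $G$ is diagonal in $n$ and $p_z$. Equations (7) and (8) then reduce to the conductivity and the self-consistency equation of Ref. [1], with $\operatorname{Re}\Sigma$ retained.

## III. Magnetoconductivity in the two-dimensional limit

Let $h_j=(\zeta-D_j)^{-1}$ be the Green's function of an isolated layer. The overlap $\langle\chi_{1n}|\chi_{0m}\rangle$ of orbits in adjacent layers equals $b_{n-m}$, where

$$b_k=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-ik\varphi+i(\theta_1-\theta_0)},\qquad \langle|b_k|^2\rangle=\int_0^1d\eta\;e^{-2\gamma\tau_c\eta(1-\eta)}\cos2\pi k\eta. \tag{10}$$

For $t\to0$ at fixed $\Gamma_R$, only $G(\pm1,0)=-t\,h_{\pm1}h_0$ contributes to Eq. (7), and

$$\frac{\sigma(\varepsilon)}{\sigma_0}=2\pi\Gamma_0\omega_c\sum_{n,m}\langle|b_{n-m}|^2\rangle\,\mathcal A_n\mathcal A_m,\qquad \mathcal A_n=\frac\Gamma\pi\int\frac{p(u)\,du}{|\zeta-E_n-u|^2}. \tag{11}$$

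At $\gamma=0$ this is the sum of Eqs. (20) and (21) of Ref. [1].

Equation (11) requires $t$ to be small compared with the damping $\Gamma$. To remove this restriction, let $t$, $\Gamma_R$ and $\Gamma_p$ tend to zero with fixed ratios, at fixed $\gamma>0$ and $\omega_c$. With $p_n=p(\varepsilon-E_n)$, we show that

$$\boxed{\;\frac{\sigma(\varepsilon)}{\sigma_0}\to2\pi\gamma\omega_c\sum_{n,m}p_np_m\left\langle\frac{|b_{n-m}|^2}{\sqrt{1+t^2|b_{n-m}|^2/\Gamma^2}}\right\rangle,\qquad\Gamma=\Gamma_R+\Gamma_p\omega_c\sum_np_n.\;} \tag{12}$$

The square root sums all orders in $t/\Gamma$.

To derive Eq. (12), put $\kappa=t/\Gamma$, which is bounded by $t/\Gamma_R$. Let $G_j^\pm$ be the $(j,j)$ block of the Green's function of the half-chain $[j,\infty)$ or $(-\infty,j]$. For $x\ge1$,

$$G(x,0)=(-t)^xG_x^+\cdots G_1^+\,G(0,0),\qquad G_j^+=h_j+t^2h_jG_{j+1}^+G_j^+,$$

$$G(0,0)=h_0+t^2h_0\,(G_1^++G_{-1}^-)\,G(0,0).$$

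Every Green's function has operator norm at most $1/\Gamma$. Hence $\|G_j^\pm\|_2$ and $\|G(j,j)\|_2$ are at most $(1+2\kappa^2)\|h_j\|_2$. The $h_j$ are independent, and $\langle\|h_j\|_2^2\rangle=(\pi/\Gamma)\sum_n\mathcal A_n\le C/\Gamma$. Two consequences follow.

First, the mean trace norm of $G(0,0)-h_0$ is at most $Ct^2\Gamma^{-3/2}$, which tends to zero. Poisson summation in Eq. (8) then gives

$$\Sigma=-i\Gamma_p\Big[1+2\sum_{l\ge1}(-1)^le^{il\tau_c\zeta-\gamma\tau_cl^2}+o(1)\Big].$$

Thus $\zeta\to\varepsilon$, and $\Gamma$ is given by Eq. (12).

Second, $\langle\|G(x,0)\|_2^2\rangle\le(C/\Gamma)(Ct^2/\Gamma)^{|x|}$. The terms $|x|\ge2$ of Eq. (7) therefore vanish in the limit.

For $x=1$, divide the ranges of $\bar u_1$ and $\bar u_0$ into cells of length $\omega_c$, and substitute

$$\bar u_1=\operatorname{Re}\zeta-E_n-\Gamma a,\qquad \bar u_0=\operatorname{Re}\zeta-E_m-\Gamma a',\qquad |a|,|a'|\le\omega_c/2\Gamma .$$

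At fixed $a$, $\Gamma h_1\to|\chi_{1n}\rangle\langle\chi_{1n}|/(a+i)$ in Hilbert-Schmidt norm, and likewise for $h_0$. The outer self-energies $t^2G_2^+$ and $t^2G_{-1}^-$ are almost surely $O(t^2)=o(\Gamma)$. What remains is a two-level problem:

$$\Gamma^2\|G(1,0)\|_2^2\to\frac{\kappa^2|b_{n-m}|^2}{\big|(a+i)(a'+i)-\kappa^2|b_{n-m}|^2\big|^2}.$$

The left side is bounded by $C/[(1+a^2)(1+a'^2)]$, and the maxima of $p$ over the cells are summable. We may therefore take the limit under the integrals. For $\beta\ge0$,

$$\iint\frac{da\,da'}{|(a+i)(a'+i)-\beta|^2}=\int\frac{\pi\,da}{a^2+1+\beta}=\frac{\pi^2}{\sqrt{1+\beta}}.$$

Adding the equal term $x=-1$ gives Eq. (12).

Equation (12) has two simple regimes.

**Low fields, $\omega_c\ll\gamma$.** The oscillations are negligible, $\omega_c\sum_np_n\to1$, and $\Gamma=\Gamma_R+\Gamma_p$. The sum is dominated by $|n-m|\,\omega_c\lesssim\Delta\ll\gamma$, and other terms are controlled by $\langle|b_k|^2\rangle\le\langle|b_0|^2\rangle$.

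To find the distribution of $b_k$, write $\langle|b_k|^{2m}\rangle$ as an integral over $2m$ points of the ring, using the time $\tau=\varphi/\omega_c$. The Gaussian average gives the weight $\exp[-2\gamma\int(S-\bar S)^2d\tau]$. Here $S(\tau)$ jumps by $+1$ at $m$ of the points and by $-1$ at the others, and $\bar S$ is its mean.

On at least $m$ of the $2m$ arcs, $S$ differs from the integer nearest to $\bar S$. Each such arc is damped at a rate of at least $\gamma/2$ and contributes a factor $O(1/\gamma\tau_c)$. The leading configurations have exactly $m$ of them, each joining an upward to a downward jump. There are $m!$ such pairings, and each pair gives $\tau_c^{-1}\int d\tau\,e^{-2\gamma|\tau|}=1/\gamma\tau_c$.

Hence $\gamma\tau_c|b_k|^2$ becomes exponentially distributed with unit mean, and

$$\frac{\sigma_{zz}}{\sigma_0}=\int_0^\infty\frac{\eta\,e^{-\eta}\,d\eta}{\sqrt{1+\lambda\eta}},\qquad\lambda=\frac{t^2\omega_c}{2\pi\gamma\Gamma^2}. \tag{13}$$

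The Drude value is recovered for $\lambda\ll1$. The resistivity increases monotonically with the field, and for $\lambda\gg1$

$$\frac{\rho_{zz}}{\rho_0}=\frac{t}{\pi\Gamma}\sqrt{\frac{2\omega_c}{\gamma}}\;\propto\sqrt H. \tag{14}$$

**High fields, $\omega_c\gg\gamma$.** Now $|b_k|\to\delta_{k0}$. Near a Landau level, with $\delta=\varepsilon-E_n$,

$$\frac{\sigma(\varepsilon)}{\sigma_0}=\pi e^{-\delta^2/\Delta^2}\frac{\Gamma}{\sqrt{\Gamma^2+t^2}},\qquad\Gamma=\Gamma_R+\Gamma_p\sqrt{\frac{\omega_c}{2\gamma}}\;e^{-\delta^2/2\Delta^2}. \tag{15}$$

The pseudo-gap of Ref. [1] persists. When $\mu$ lies midway between levels and $\Delta\ll T\ll\omega_c$, the thermal average is

$$\sigma_{zz}=\frac{2\omega_c}{T}\,\bar\sigma\,e^{-\omega_c/2T}, \tag{16}$$

where $\bar\sigma$ is the mean of Eq. (15) over a period. For $\Gamma_p=0$,

$$\bar\sigma=\pi\sigma_0\sqrt{\gamma/\omega_c}\;\frac{\Gamma_R}{\sqrt{\Gamma_R^2+t^2}}.$$

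At $T=0$ the resistivity at the level centers is

$$\rho_{\min}/\rho_0=\pi^{-1}\sqrt{1+t^2/\Gamma^2}. \tag{17}$$

Order $t^2$ would give $1/\pi$. For $t\gg\Gamma$, Eqs. (14) and (17) show instead that the lower envelope of $\rho_{zz}$ climbs from $\rho_0$ to about $\rho_0t/\pi\Gamma$. At still higher fields it saturates if $\Gamma_p=0$. Otherwise it decreases again, because $\Gamma$ grows at the level centers.

## IV. The self-energy and the conductivity at arbitrary hopping

For $t\gg\Gamma$, Eq. (15) gives $\sigma\propto t\,\Gamma$, so additional scattering increases the conductivity. This behavior is not confined to the two-dimensional limit.

Fix any $t,\gamma,\omega_c>0$. There is a constant $C$, depending only on these parameters and on $e^2g_0s$, such that for all $\varepsilon$, $\Gamma_R$ and $\Gamma_p$

$$\nu(\varepsilon)\le C,\qquad \sigma(\varepsilon)\le C\,(\Gamma_R+\Gamma_p). \tag{18}$$

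For each $T>0$ there is also a constant $c>0$ such that, for all $\mu$ and all sufficiently small $\Gamma_R+\Gamma_p$,

$$\boxed{\;c\,(\Gamma_R+\Gamma_p)\le\sigma_{zz}\le C\,(\Gamma_R+\Gamma_p).\;} \tag{19}$$

The proofs are in Appendices D and E.

By Eqs. (9) and (18), the damping $\Gamma$ is at most of the order of $\Gamma_R+\Gamma_p$. Smooth disorder thus prevents the enhancement $\Gamma\sim\sqrt{\Gamma_p\omega_c}$ found for point-like impurities alone [4,5].

As $\Gamma_R+\Gamma_p\to0$, the Drude value tends to the finite limit $e^2g_0st^2/\gamma$, whereas $\sigma_{zz}\to0$. In the limit (4), every nonzero field therefore turns a metal with only smooth disorder into an interlayer insulator. This holds for any hopping, and at the minima of $\rho_{zz}$ as well as at the maxima.

## V. Discussion

Several ideas used here have earlier sources.

- The suppression of crossed lines for $\xi\ll l_H$, and their importance for $\xi\gg l_H$, were established for a single layer by Raikh and Shahbazyan [7].
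- The operator (5) is the chiral metal introduced for the surface of a layered quantum Hall sample [8]. Its localization at finite circumference is known at the physical level [9]. Here it describes the bulk, with the cyclotron orbit as the circumference.
- Maslov *et al.* [10] found, at zero field, that point-like scattering delocalizes electrons trapped by planar defects. They expressed $\sigma_{zz}$ as a one-dimensional conductivity at complex frequency, and Eq. (7) has the same structure. In our model there are no planar defects, and the field itself produces the one-dimensional motion.
- Localization along the field has been studied in the three-dimensional extreme quantum limit [11].
- The derivation of Eq. (12) uses Mott's picture of resonant pairs. Appendix D adapts the fractional-moment method [12], which is needed because the high-frequency localization theorem of Ref. [13] does not cover arbitrary $t/\omega_c$.

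The new results are the reduction (7)–(8), the formula (12) with its consequences, and the bounds (18)–(19).

The square-root law (14) differs from that of Refs. [4,5]. It occurs for overlapping levels, and its coefficient depends on $t$. It can be recognized by adding point defects, which should lower the resistivity.

The results have three limitations. First, the limit (4) is taken before $\Gamma_R$ and $\Gamma_p$ are made small. At finite $N$, the drift of the guiding center should supply a residual damping, which we estimate but do not derive as $\Delta\,l_H^2/\xi^2$ for separated levels. Second, the smooth potentials of different layers are assumed independent, and interactions are absent. Third, the constants in Eq. (19) are not evaluated outside the regime of Section III.

We do not claim to explain the data of Ref. [2] quantitatively. There $N$ is below ten, and the parameters adopted in Ref. [1] have $\Gamma_R>t$. The growth found here requires predominantly smooth disorder and $t>\Gamma$.

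## VI. Conclusion

We have extended the theory of $\sigma_{zz}$ oscillations to mixed point-like and smooth disorder, exactly in the limit of high Landau levels and for arbitrary interlayer hopping. Finite-range scattering can produce activated resistivity maxima together with resistivity minima that rise far above the Drude value. The rise comes from terms beyond order $t^2$. When smooth disorder dominates, the interlayer conductivity in a field is proportional to the remaining scattering rate.

## Appendix: Calculation of $\sigma_{zz}$

### A. Impurity lines in high Landau levels

Write $A=\int(d\tau/2\pi)\,e^{i(\varepsilon-\mathcal H)\tau-\Gamma_R|\tau|}$. Expand both evolution operators in Eq. (3) in $V$ and $t$, and apply Wick's theorem.

Let $\mathbf R$ be the guiding center and $F_{nn'}(\mathbf q)=\langle n|e^{i\mathbf q\cdot(\mathbf r-\mathbf R)}|n'\rangle$. A line joining the transitions $n'\to n$ and $m'\to m$ forces them into the same layer. Apart from cutoff factors, it carries the measure

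$$d\mathfrak m=W(q)\,F_{nn'}(\mathbf q)F_{mm'}(-\mathbf q)\,\frac{d^2q}{(2\pi)^2}.$$

The operators $e^{i\mathbf q\cdot\mathbf R}$ multiply to a number, namely the product of $\exp(\pm il_H^2\,\mathbf q_a\times\mathbf q_b)$ over all pairs of crossing lines.

We use three properties of $F$. For bounded $k=n-n'$ and large $n$, the standard estimates for Laguerre functions [14] give

$$|F_{nn'}|\le C\,(1+ql_H\sqrt n)^{-1/3}\quad\text{for all }q, \tag{A1}$$

$$F_{nn'}=(ie^{-i\vartheta})^kJ_k\big(ql_H\sqrt{n+n'+1}\big)+O(n^{-3/4})\quad\text{for }ql_H\le1, \tag{A2}$$

where $\vartheta$ is the polar angle of $\mathbf q$ in a suitable orientation. The completeness of the displacement operators gives

$$\int\frac{l_H^2d^2q}{2\pi}\,F_{nn'}(\mathbf q)F_{mm'}(-\mathbf q)\,e^{il_H^2\mathbf q\times\mathbf Q}=F_{nm'}(\pm\mathbf Q)F_{mn'}(\mp\mathbf Q). \tag{A3}$$

By Eq. (A3) at $\mathbf Q=0$, a point-like line has total weight $(\Gamma_p\omega_c/\pi)\,\delta_{nm'}\delta_{mn'}$. The Cauchy-Schwarz inequality gives $\int|d\mathfrak m|\le\Gamma_p\omega_c/\pi$.

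For a smooth line, Eq. (A2) gives $\int|d\mathfrak m|\le C$. Since $R_c/\xi\to\infty$, we may replace $qJ_k^2(qR_c)$ by its mean $1/\pi R_c$. The total weight then tends to $\Delta^2\delta_{n-n',\,m'-m}$.

At fixed $M$, the terms with $k$ lines and $L$ hoppings sum to at most

$$\frac{(2k-1)!!}{(2k)!\,L!}\,(C\tau)^{2k+L},$$

where $\tau$ is the sum of the moduli of the two times. This bound is summable and independent of $N$. It justifies the expansion and allows the limit (4) to be taken diagram by diagram.

If two smooth lines cross, their phase is at most $l_H^2/\xi^2$ and disappears in the limit.

Suppose instead that a point-like line $a$ crosses some other lines. Integrate over $\mathbf q_a$ by Eq. (A3), with $\mathbf Q=\sum_b\pm\mathbf q_b$ summed over those lines. By Eq. (A1), the result is at most $C(1+QR_c)^{-2/3}$. For any one of the lines $b$, the region $QR_c<\varrho$ is a disk of radius $\varrho/R_c$, whose $|\mathfrak m|$-measure is at most $C\varrho^2\xi/R_c$. The diagram is therefore

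$$O\big(\varrho^{-2/3}+\varrho^2\xi/R_c\big),$$

which vanishes on choosing $\varrho=(R_c/\xi)^{3/8}$.

In the limit, then, **smooth lines cross each other freely, and point-like lines cross nothing.** After summation over the level transfer, a line between times $\tau_1$ and $\tau_2$ has weight $2\gamma\,\delta_M(\tau_1-\tau_2)$ or $2\Gamma_p\,\delta_M(\tau_1-\tau_2)$. Here

$$\delta_M(\tau)=\tau_c^{-1}\sum_kf_ke^{ik\omega_c\tau}\ge0$$

is the Fejér kernel, which has unit integral over a period.

### B. Summation of the diagrams

The diagrams with only smooth lines form the Wick expansion for $K_M$. This is the operator (5) with the Fourier coefficients of $u_j$ multiplied by $f_k^{1/2}$.

An outermost point-like line encloses an independently averaged set of diagrams that starts and ends in the same layer. If it encloses the middle vertex $v_z$, this set is odd under reflection about that layer and sums to zero. Otherwise the line is a self-energy insertion, diagonal in $n$.

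The sum of all diagrams is therefore Eq. (3), with the resolvent of $\mathcal H$ replaced by

$$G_M=(z-\hat\Sigma-K_M)^{-1},\qquad\hat\Sigma_n=\frac{\Gamma_p\omega_c}{\pi}\sum_kf_k\big\langle G_M(0,0)_{n+k,n+k}\big\rangle,\qquad z=\varepsilon+i\Gamma_R .$$

The rearrangement is allowed by absolute convergence at finite times. Its Laplace transform converges for large $\operatorname{Im}z$, and the identity extends to $\operatorname{Im}z>0$ by analyticity.

It remains to control the sum over $n$ in Eq. (3). Since $\|v_z\|\le2ts$ and $A^2\le A/\pi\Gamma_R$, its $n$th term is at most $C|\operatorname{Im}\langle G_{nn}\rangle|$. At fixed $M$, the resolvent identity and the bound on $\int|d\mathfrak m|$ give $|\operatorname{Im}\langle G_{nn}\rangle|\le C|z-E_n|^{-2}$, uniformly in $N$. The limit therefore commutes with the sum over $n$ and with the thermal average.

### C. Removal of the cutoff and static conductivity

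The limiting diagram rules depend only on differences of level indices. Hence

$$\langle G_M(0,0)_{nn}\rangle=-i\int_0^\infty\! d\tau\,e^{i(z-E_n)\tau}\psi_M(\tau),\qquad\hat\Sigma_n=-2i\Gamma_p\int_0^\infty\! d\tau\,\delta_M(\tau)\,e^{i(z-E_n)\tau}\psi_M(\tau).$$

The function $\psi_M$ is independent of $n$. It is a limit of averaged return amplitudes, so it is positive definite and $|\psi_M|\le1$.

The integral of $\delta_M$ over a bounded interval is bounded uniformly in $M$. The series for $\psi_M'$ is therefore uniformly bounded on bounded intervals, and along a subsequence $\psi_M\to\psi$ locally uniformly. The $\hat\Sigma_n$ are uniformly bounded, and each tends to

$$\Sigma=-i\Gamma_p\Big[1+2\sum_{l\ge1}(-1)^l\psi(l\tau_c)\,e^{il\tau_cz}\Big], \tag{A4}$$

which does not depend on $n$.

The cut-off phases $\theta_j$ converge in $L^2$. By Eq. (6), $K_M\to K$ in the strong resolvent sense, and so $G_M\to(z-\Sigma-K)^{-1}$ strongly.

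Poisson summation gives

$$\frac{\omega_c}{\pi}\sum_n\big|\operatorname{Im}\langle G_M(0,0)_{nn}\rangle\big|=1+2\operatorname{Re}\sum_{l\ge1}(-1)^l\psi_M(l\tau_c)\,e^{il\tau_cz}. \tag{A5}$$

The same identity holds in the limit, where the left side is $\nu(\varepsilon)$. Both the nonnegative terms and their sum converge, so the tails in $n$ are uniformly small. Thus the sum in Eq. (3) converges as well. Equation (A5) also shows that $\nu$ has mean 1 over a period.

Equation (A4) is the same as Eq. (8). The right side of that equation defines a holomorphic map of the upper half-plane into $\operatorname{Im}\zeta\ge\Gamma_R$. Such a map has at most one fixed point, so the limit does not depend on the subsequence.

Finally, $A$ has become $(\Gamma/\pi)GG^\dagger$, with $G$ and $G^\dagger$ commuting. The averaged trace per layer is cyclic, so the trace of $v_zAv_zA$ equals $(\Gamma/\pi)^2$ times that of $(Gv_zG)(Gv_zG)^\dagger$. With $\hat x$ the layer index, $Gv_zG=-is[\hat x,G]$. This gives Eq. (7).

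### D. Decay of the Green's function

From here on, constants may depend on $t,\gamma,\omega_c$, but not on $\zeta$. We write $G^I$ for the Green's function of an interval $I$ of layers and $\|\cdot\|$ for the operator norm.

Let $P_j$ project on the $2r+1$ eigenfunctions of $D_j$ with eigenvalues nearest to $\operatorname{Re}\zeta$, and let $Q_j=1-P_j$. The projector $P_j$ is constant while $\bar u_j$ stays in one cell of length $\omega_c$. Moreover,

$$Q_iG^I(i,j)=Q_ih_i\big[\delta_{ij}-tG^I(i+1,j)-tG^I(i-1,j)\big],\qquad\|Q_ih_i\|\le\frac1{r\omega_c}, \tag{A6}$$

with an analogous identity on the right. Blocks outside $I$ are zero. Unless stated otherwise, $r$ is fixed with $r\omega_c\ge64t$.

**Step 1: a uniform moment bound.** Shift $\bar u_i$ and $\bar u_j$ by a common amount $\alpha$. Let $\Phi(\alpha)$ be the expectation of $G^I$ in a unit vector supported on these layers. In the lower half-plane $\Phi$ is bounded and analytic, with $\operatorname{Im}\Phi\le0$, and $|\Phi|\le1/\omega_c$ on the line $\operatorname{Im}\alpha=-\omega_c$.

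Apply the Poisson integral formula to the positive harmonic functions $-\operatorname{Im}\Phi$ and $\operatorname{Re}\sqrt{i\Phi}\ge\sqrt{|\Phi|/2}$. For any real $\alpha_0$ this gives

$$\int_{\alpha_0-\omega_c}^{\alpha_0+\omega_c}|\operatorname{Im}\Phi|\,d\alpha\le2\pi,\qquad\int_{\alpha_0-\omega_c}^{\alpha_0+\omega_c}|\Phi|^{1/2}d\alpha\le2\pi\sqrt{2\omega_c}. \tag{A7}$$

Polarization extends the second bound to each matrix element of $P_iG^I(i,j)P_j$. Integrate over $\bar u_i-\bar u_j$ if $i\ne j$, and sum over the cells, on which the maxima of $p$ are summable. The result is $\langle\|P_iG^I(i,j)P_j\|^{1/2}\rangle_{\bar u}\le C$.

Let $B=\sup_{i,j}\langle\|G^I(i,j)\|^{1/2}\rangle_{\bar u}$, which is at most $\Gamma^{-1/2}$. Using Eq. (A6) on both sides gives

$$B\le C+2(r\omega_c)^{-1/2}\big(1+2t^{1/2}B\big)\le C'+B/2 .$$

Hence, for every interval and every fixed set of phases $\theta$,

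$$\big\langle\|G^I(i,j)\|^{1/2}\big\rangle_{\bar u}\le C. \tag{A8}$$

**Step 2: weak links.** Put $X_L=t\|G^{[1,L]}(L,1)\|$. For $2\le j\le L-2$,

$$G^{[1,L]}(L,1)=-t\,G^{[1,L]}(L,j+1)\,\big[Q_{j+1}+P_{j+1}Q_j+P_{j+1}P_j\big]\,G^{[1,j]}(j,1).$$

In this step only, let $r$ be arbitrarily large. Call the bond $(j,j+1)$ weak if its overlaps (10) satisfy $\max_k|b_k|\le r^{-2}$. Then $\|P_{j+1}P_j\|\le3/r$.

For a weak bond, Eq. (A6) bounds each of the three terms by $C/r$ times products of two Green's function blocks. Weakness depends only on the phases, so Eq. (A8) and the Cauchy-Schwarz inequality give $\langle X_L^{1/4}\rangle_{\bar u}\le Cr^{-1/4}$. If no bond is weak, the same average is at most $C$.

A bond is weak with positive probability. Indeed, for $\theta_{j+1}-\theta_j=\Lambda\sin\varphi$ one has $b_k=J_k(\Lambda)$, and $\max_k|J_k(\Lambda)|\to0$ as $\Lambda\to\infty$. Up to a constant phase, a Brownian bridge lies in any uniform neighborhood of this function with positive probability.

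Disjoint bonds are independent. Letting $L\to\infty$ and then $r\to\infty$ shows that $\langle X_L^{1/4}\rangle\to0$, uniformly in $\zeta$.

**Step 3: doubling.** Cutting the interval $[1,2L+1]$ on both sides of its middle layer gives

$$X_{2L+1}\le X_L\,X_L'\;t\,\|G^{[1,2L+1]}(L+1,L+1)\|,$$

where $X_L'$ is an independent copy of $X_L$. Write $[X]_\beta=\langle X^\beta\rangle^{1/\beta}$. Hölder's inequality and Eq. (A8) give

$$[X_{2L+1}]_{\beta'}\le C_1[X_L]_\beta^2,\qquad1/\beta'=1/\beta+2 .$$

By Step 2, we can choose $L_0$ with $C_1[X_{L_0}]_{1/4}\le e^{-1}$. Put $L_{k+1}=2L_k+1$ and $\beta_k=1/(2k+4)$. By induction, $C_1[X_{L_k}]_{\beta_k}\le e^{-2^k}$.

Now let $Y_x=t\|G^{[1,\infty)}(x,1)\|$. For $L_k<x\le L_{k+1}$ we have $Y_x\le t\|G^{[1,\infty)}(x,L_k+1)\|\,X_{L_k}$. One more use of Hölder's inequality yields

$$\langle\min(1,Y_x^2)\rangle\le\langle Y_x^{\beta_{k+1}}\rangle\le\exp\!\Big(-\frac{2^k}{2k+6}\Big). \tag{A9}$$

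This decays faster than any power of $x$.

### E. Bounds on the conductivity

Put $y(x)^2=\Gamma\langle\|G(x,0)\|_2^2\rangle$, and define $y_P(x)$ in the same way with $G(x,0)P_0$. Equations (7) and (9) become

$$\sigma(\varepsilon)=\frac{e^2g_0s\,\omega_c}{\pi}\,\Gamma\sum_xx^2y(x)^2,\qquad\nu=\frac{\omega_c}{\pi}\sum_xy(x)^2 .$$

**Upper bound.** For $x\ge1$, $G(x,0)=-t\,G^{[1,\infty)}(x,1)\,G(0,0)$. Also,

$$\Gamma\sum_x\|G(x,0)P_0\|_2^2=|\operatorname{Im}\operatorname{Tr}P_0G(0,0)|.$$

Together these give

$$\Gamma\|G(x,0)P_0\|_2^2\le\min(1,Y_x^2)\;|\operatorname{Im}\operatorname{Tr}P_0G(0,0)| .$$

The quantity $Y_x$ does not depend on $\bar u_0$, and by Eq. (A7) the average of the last factor over $\bar u_0$ is bounded. Equation (A9) and reflection symmetry then give $\sum_x(1+|x|)^2y_P(x)^2\le C$.

For the remaining modes, use the right-hand version of Eq. (A6), the bound $\Gamma\|h_0Q_0\|_2^2\le C$ and translation invariance:

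$$y(x)\le y_P(x)+C\delta_{x0}+\tfrac1{64}\big[y(x-1)+y(x+1)\big].$$

The $\ell^2$ norm of $(1+|x|)\,y(x)$ is finite, because $[\hat x,G]=G[\hat x,K]G$. In this norm a shift has norm at most 2, so the last term can be absorbed into the left side. Thus $\sum_x(1+|x|)^2y(x)^2\le C$. With Eq. (9), this proves Eq. (18) and the upper bound in Eq. (19).

**Lower bound.** Let $P_1'=1-Q_1'$ be the projector for layer 1 with a larger value $r'$ in place of $r$. Decompose

$$G(0,0)=P_1'G(0,0)+Q_1'Q_0G(0,0)+Q_1'P_0G(0,0).$$

We estimate each term in the norm $(\Gamma\langle\|\cdot\|_2^2\rangle)^{1/2}$, for $\Gamma\le\omega_c$.

- The equation $tG(0,0)=-(\zeta-D_1)G(1,0)-tG(2,0)$ bounds the first term by $C_{r'}\,y(1)+y(2)$.
- Equation (A6) bounds the second by $C\sqrt\Gamma+y(1)+y(-1)$.
- By Eq. (A7), the square of the third is at most $C\sum_{\rm cells}(\max p)\,\langle\|Q_1'P_0\|^2\rangle$, the sum running over the cells of $\bar u_0$.

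In the last estimate, $\|Q_1'P_0\|^2$ is at most $(2r+1)\sum|b_k|^2$, summed over $|k|\ge r'-r-1-|\bar u_1-\bar u_0|/\omega_c$. Since $\sum_k|b_k|^2=1$, the third term tends to zero as $r'\to\infty$, uniformly in $\zeta$.

Choose $r'$ large, and then $\Gamma_R+\Gamma_p$ small, which makes $\Gamma$ small by Eqs. (9) and (18). We obtain

$$\frac{\omega_c}{\pi}\,y(0)^2\le\frac12+C\sum_{x\ne0}y(x)^2 .$$

It follows that

$$\sigma(\varepsilon)\ge c\,(\Gamma_R+\Gamma_p\nu)\,\max\big(0,\nu-\tfrac12\big).$$

By Eq. (A5), $\nu$ has mean 1 over a period. The mean of $\sigma(\varepsilon)$ is therefore at least $\tfrac c2(\Gamma_R+\Gamma_p/2)$. At $T>0$, the function $-n_F'(\varepsilon-\mu)$ has a positive minimum on the period centered at $\mu$. This proves the lower bound in Eq. (19).
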